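\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Axisymmetric inhomogeneous flows outside a cylinder]{A short proof of global well-posedness for axisymmetric inhomogeneous Navier-Stokes flows outside a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Guo, Wang and Xie on global axisymmetric strong solutions, with vacuum, of the inhomogeneous incompressible Navier-Stokes system outside a cylinder. The solution is constructed on an arbitrary time interval from a spectral truncation of the Stokes operator. No local theory of strong solutions, blow-up criterion, or exhaustion of the domain is needed. The symmetry enters through one elementary inequality for the convection term, which involves neither the density nor the time variable.
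\end{abstract}

\maketitle

\section{Introduction and main results}

A viscous incompressible fluid of variable density, such as a mixture of several liquids (\cite{Lions}), is governed by the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&(\rho\bu)_t+\Div(\rho\bu\otimes\bu)-\Delta\bu+\nabla P=0,\\
&\rho_t+\Div(\rho\bu)=0,\\
&\Div\bu=0,
\end{aligned}
\right.
\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $\rho\ge0$ is the density, $\bu$ the velocity and $P$ the pressure, and the viscosity has been normalized to one. The initial and boundary conditions are
\begin{equation}\label{IBC}
(\rho,\rho\bu)|_{t=0}=(\rho_0,\rho_0\bu_0)\ \text{ in }\Omega,\qquad \bu=0\ \text{ on }\partial\Omega\times(0,T).
\end{equation}

For densities with a positive lower bound, weak solutions exist globally, and strong solutions exist locally in three dimensions and globally in two, see \cite{AKM,LS}. In the presence of vacuum, global weak solutions were obtained in \cite{Simon,Lions}. Choe and Kim \cite{CK} constructed local strong solutions for data satisfying
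\begin{equation}\label{comp}
-\Delta\bu_0+\nabla P_0=\sqrt{\rho_0}\,\bg,\qquad \Div\bu_0=0,\qquad\text{for some }\nabla P_0,\ \bg\in L^2(\Omega),
\end{equation}
and a blow-up criterion for them was given in \cite{Kim}. In two dimensions, global regularity with vacuum has been derived from a density-weighted logarithmic inequality \cite{Des,DM}, from a space-time logarithmic inequality \cite{HW}, and from the duality between the Hardy space and BMO \cite{LSZ}.

Axisymmetric flows which stay away from the axis behave much like planar ones. For constant density, this leads to global regularity in the domain
\[
\Omega=\{x\in\R^3:\ x_1^2+x_2^2>1\},
\]
which is the one considered from now on, see \cite{Lady,AS}. The case of variable density with vacuum was settled by Guo, Wang and Xie \cite{GWX}. They bound $\|\bu\|_{L^2(s,T;L^\infty)}$ near a hypothetical blow-up time by the inequality of \cite{HW}. Their local solution is a limit of solutions in bounded domains, whose lifespans are controlled by \cite{CK,Kim} and by Stokes estimates uniform in the domain. Later J. Liu and M. Liu \cite{LL} treated the MHD system without a compatibility condition and obtained decay rates. They combine axisymmetric versions of the inequality of \cite{Des} and of the planar Gagliardo-Nirenberg inequalities with a separate local theory.

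The aim of this paper is a simpler proof of the theorem in \cite{GWX}. The key point is that every axisymmetric field $\bv$ satisfies
\begin{equation}\label{idea}
\|\bv\cdot\nabla\bv\|_{L^2}^2\le\varepsilon\|\bv\|_{H^2}^2+C_\varepsilon Y^2\ln Y,\qquad Y=e+\|\bv\|_{H^1}^2 .
\end{equation}
Along the flow, the first term on the right is absorbed by the dissipation. What remains is essentially the inequality $(\ln\ln Y)'\le CY$, whose right side is integrable by the energy identity. This argument survives a spectral truncation of the momentum equation. The truncated problem is globally solvable by the contraction principle, so a single passage to the limit gives the global solution.

The following notation is used. Function spaces are taken over $\Omega$ unless another set is indicated, and $\|\cdot\|_p$ is the norm of $L^p$. The closures in $L^2$ and in $H^1$ of the smooth, compactly supported, divergence free fields are denoted by $L^2_\sigma$ and $H^1_{0,\sigma}$. The material derivative is $\dot\bu=\bu_t+\bu\cdot\nabla\bu$.

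The result to be proved is \cite[Theorem 1.1]{GWX}.

\begin{theorem}\label{main}
Let $\bar\rho>0$ be a constant. Assume that $(\rho_0,\bu_0)$ is axisymmetric and satisfies \eqref{comp} and
\[
\rho_0\ge0,\qquad \rho_0-\bar\rho\in L^{3/2}\cap H^2,\qquad \bu_0\in H^2\cap H^1_0 .
\]
Then for each $T>0$ the problem \eqref{NS}--\eqref{IBC} has exactly one strong solution $(\rho,\bu)$ in the class
\begin{equation}\label{class}
\begin{gathered}
\rho-\bar\rho\in C([0,T];L^{3/2}\cap H^2),\qquad \bu\in C([0,T];H^1_{0,\sigma})\cap L^\infty(0,T;H^2),\\
\nabla\bu_t\in L^2(0,T;L^2),\qquad \rho_t,\ \sqrt\rho\,\bu_t\in L^\infty(0,T;L^2),
\end{gathered}
\end{equation}
and this solution is axisymmetric.
\end{theorem}

Two remarks describe what the proof relies on.

\begin{remark}
Apart from textbook facts on Sobolev spaces, self-adjoint operators and ordinary differential equations, the only result quoted is the regularity theorem for the linear stationary Stokes system, Lemma \ref{stokes}. No existence or regularity theorem for \eqref{NS} is used.
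\end{remark}

\begin{remark}
The individual tools are known, and the simplification lies in their choice and order. The frequency splitting behind \eqref{idea} and the double logarithmic Gronwall argument are due to Brezis and Gallou\"et \cite{BG}. A cut-off frequency depending on the $H^1$ norm appears in \cite{Des}. The reduction to the meridian half-plane and the inequality \eqref{coer} are used in \cite{GWX}. The approximation is the semi-Galerkin scheme of \cite{AKM,CK}, with eigenfunctions replaced by spectral projections as in Friedrichs' method (see \cite{CDGG}). The estimate for $\bu_t$ and the uniqueness argument follow \cite{CK}.
\end{remark}

The paper has three more sections. Section \ref{pre} contains the proof of \eqref{idea} and the required facts on the Stokes and transport equations. In Section \ref{proof}, Theorem \ref{main} is deduced from uniform estimates for the truncated problem. That problem is solved in Section \ref{approx}.

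\section{Preliminaries}\label{pre}

Let $(r,\theta,z)$ be the cylindrical coordinates and $R_\theta$ the rotation by the angle $\theta$ about the $x_3$-axis. A function $a$ and a field $\bv$ are called axisymmetric if $a(R_\theta x)=a(x)$ and $\bv(R_\theta x)=R_\theta\bv(x)$ for all $\theta$. The three-dimensional embeddings $H^1\subset L^3\cap L^6$ and $W^{1,6}\subset C(\overline\Omega)\cap L^\infty$ are used freely, as is the inequality $\|\bv\|_6\le C\|\nabla\bv\|_2$ on $H^1_0$.

The first lemma is the only estimate which depends on the symmetry.

\begin{lemma}\label{key}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
\|\bv\cdot\nabla\bv\|_2^2\le\varepsilon\|\bv\|_{H^2}^2+C_\varepsilon Y^2\ln Y
\]
for every axisymmetric field $\bv\in H^2$ and every number $Y\ge e+\|\bv\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Write $\bv=R_\theta\bff(r,z)$, where $\bff$ is defined on $D=(1,\infty)\times\R$. Up to the rotation $R_\theta$, the derivatives of $\bff$ are directional derivatives of $\bv$. Since $dx=r\,dr\,d\theta\,dz$ and $r>1$, one has $\|\bff\|_{H^k(D)}\le C\|\bv\|_{H^k}$ for $k=1,2$. Extend $\bff$ to $\R^2$ by an operator bounded on both $H^1$ and $H^2$. For any $N>0$, split $\int|\hat\bff|\,d\xi$ at $|\xi|=N$. The Cauchy-Schwarz inequality gives
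\[
\begin{aligned}
\|\bv\|_\infty^2
&\le C\|\bff\|_{H^1(\R^2)}^2\int_{|\xi|\le N}\frac{d\xi}{1+|\xi|^2}+C\|\bff\|_{H^2(\R^2)}^2\int_{|\xi|>N}\frac{d\xi}{|\xi|^4}\\
&\le C_0Y\ln(1+N^2)+C_0N^{-2}\|\bv\|_{H^2}^2 .
\end{aligned}
\]
Multiply by $\|\nabla\bv\|_2^2\le Y$ and take $N^2=C_0Y/\varepsilon$.
\end{proof}

Let $\PP$ be the orthogonal projection of $L^2$ onto $L^2_\sigma$. Its kernel consists of the gradients which belong to $L^2$. The Stokes operator $A$ is the nonnegative self-adjoint operator in $L^2_\sigma$ defined by the form $\int_\Omega\nabla\bv:\nabla\bw\,dx$ on $H^1_{0,\sigma}$. The next lemma holds in every domain with uniformly $C^2$ boundary. It is contained in the Helmholtz decomposition and the resolvent estimate of Farwig, Kozono and Sohr \cite{FKS1,FKS2}; for $q=2$ see also \cite[Chapter III]{Sohr}.

\begin{lemma}\label{stokes}
One has $D(A)=H^2\cap H^1_{0,\sigma}$ and $A=-\PP\Delta$. For $2\le q<\infty$, the operator $(I+A)^{-1}\PP$ is bounded from $L^2\cap L^q$ to $W^{2,q}$.
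\end{lemma}

In particular, if $\bv\in D(A)$ and $A\bv=\PP\bff$, then $\bv=(I+A)^{-1}\PP(\bff+\bv)$, so that
\begin{equation}\label{St}
\|\bv\|_{H^2}\le C(\|A\bv\|_2+\|\bv\|_2),\qquad \|\bv\|_{W^{2,6}}\le C(\|\bff\|_2+\|\bff\|_6+\|\bv\|_{H^1}).
\end{equation}

The following density statement ensures that $\bu_0\in D(A)$. Its proof uses the classical homotopy formula of the Poincar\'e lemma.

\begin{lemma}\label{dense}
If $\bv\in H^1_0$ and $\Div\bv=0$, then $\bv\in H^1_{0,\sigma}$.
\end{lemma}

\begin{proof}
Extend $\bv$ by zero and put $\bb(x)=\int_0^1s\,\bv(sx)\,ds$. Minkowski's inequality gives $\|\bb\|_{H^1(\R^3)}\le2\|\bv\|_{H^1}$. Moreover $\bb=0$ for $r<1$, $\Div\bb=0$, and $\curl(\bb\times x)=2\bb+x\cdot\nabla\bb=\bv$. Let $\chi\in C_0^\infty(\R^3)$ equal one on the unit ball. The fields
\[
\bv_k=\curl\big(\chi(x/k)\,\bb\times x\big)=\chi(x/k)\bv+(\nabla\chi)(x/k)\times(\bb\times x/k)
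\]
are divergence free and have compact support in $\overline\Omega$. They tend to $\bv$ in $H^1$, because the last term has norm at most $C\|\bb\|_{H^1(\{|x|>k\})}$. Finally, $\bv_k(\lambda x)$ has compact support in $\Omega$ for $0<\lambda<1$. It remains to mollify it and to let $\lambda\to1$.
\end{proof}

Next let $\bv\in L^1(0,T;W^{2,6}\cap H^1_{0,\sigma})$ and $V(t)=\int_0^t\|\bv\|_{W^{2,6}}\,ds$. The zero extension of $\bv$ is divergence free and Lipschitz in $x$. Thus $\bv$ generates a measure preserving flow in $\Omega$. Denote by $X(s;t,x)$ the position at time $s$ of the particle which is at $x$ at time $t$. The regularity of transported functions is standard, and is recalled for completeness.

\begin{lemma}\label{transport}
Let $a_0\in L^{3/2}\cap H^2$. Then $a(x,t)=a_0(X(0;t,x))$ solves $a_t+\bv\cdot\nabla a=0$ and belongs to $C([0,T];L^{3/2}\cap H^2)$. Furthermore,
\[
\|a(t)\|_{3/2}=\|a_0\|_{3/2},\qquad \|a(t)\|_{H^2}\le Ce^{CV(t)}\|a_0\|_{H^2}.
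\]
\end{lemma}

\begin{proof}
Composition with the flow is an isometry of $L^{3/2}$. Continuity in this space follows by approximating $a_0$ with compactly supported continuous functions.

For the rest, replace $a_0$ and $\bv$ by Sobolev extensions to $\R^3$, which does not change the flow in $\Omega$, and take all norms over $\R^3$. If $\bv$ is smooth in $x$, differentiating the equation up to two times yields
\[
\Big|\frac{d}{dt}\|a\|_{H^2}^2\Big|\le C\|\nabla\bv\|_\infty\|a\|_{H^2}^2+C\|\nabla^2\bv\|_6\|\nabla a\|_3\|\nabla^2a\|_2\le C\|\bv\|_{W^{2,6}}\|a\|_{H^2}^2 .
\]
Hence $\|a(t)\|_{H^2}\le e^{C|V(t)-V(s)|}\|a(s)\|_{H^2}$ for all $s,t\in[0,T]$. In general, mollify $\bv$ and solve with the data $a(s)$ at time $s$, first for $s=0$ and then for any $s$. The flows converge uniformly, so the equation and the last inequality persist in the limit. Therefore $\|a(t)\|_{H^2}$ is continuous in $t$. Being continuous in $(x,t)$ and bounded in $H^2$, the function $a$ is also weakly continuous in $H^2$. Thus it is strongly continuous.
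\end{proof}

This section ends with three elementary formulas. For $\rho\ge0$ and a constant $c>0$, the inequality $c\le\rho+|\rho-c|$ gives
\begin{equation}\label{coer}
c\|\bw\|_2^2\le\|\sqrt\rho\,\bw\|_2^2+\|\rho-c\|_{3/2}\|\bw\|_6^2 .
\end{equation}
Suppose that $\rho-c\in C([0,T];H^2)$, $\bu\in L^\infty(0,T;D(A))$ and $\rho_t+\bu\cdot\nabla\rho=0$. Integration by parts shows that for $\bw\in H^1(0,T;H^1)$,
\begin{equation}\label{rey}
\frac12\frac{d}{dt}\|\sqrt\rho\,\bw\|_2^2=\int_\Omega\rho(\bw_t+\bu\cdot\nabla\bw)\cdot\bw\,dx .
\end{equation}
If $(\tilde\rho,\tilde\bu)$ is a second such pair with the same $c$, then $\sigma=\rho-\tilde\rho$ satisfies $\sigma_t+\bu\cdot\nabla\sigma=-(\bu-\tilde\bu)\cdot\nabla\tilde\rho$, and so
\begin{equation}\label{diff}
\frac{d}{dt}\|\sigma\|_2^2\le C\|\nabla\tilde\rho\|_3\|\nabla(\bu-\tilde\bu)\|_2\|\sigma\|_2 .
\end{equation}

\section{Uniform estimates and the proof of the main result}\label{proof}

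For $n\ge1$, let $\Pi_n=\mathbf 1_{[0,n]}(A)\,\PP$. These are orthogonal projections in $L^2$, and they converge strongly to $\PP$. Like $A$ and $\PP$, they commute with the rotations about the axis. Denote by $E_n$ the Hilbert space of axisymmetric fields in the range of $\Pi_n$, with the $L^2$ norm. The operator $A$ maps $E_n$ into itself with norm at most $n$. Applying the first estimate in \eqref{St} to $\bv$ and to $A\bv$, and then the second one with $\bff=A\bv$, one obtains
\begin{equation}\label{bern}
\|\bv\|_{H^2}+\|\bv\|_{W^{2,6}}\le C_n\|\bv\|_2\qquad\text{for }\bv\in E_n .
\end{equation}
Put $c_n=\bar\rho+1/n$ and consider the truncated problem
\begin{equation}\label{AP}
\left\{
\begin{aligned}
&\Pi_n(\rho\dot\bu)+A\bu=0,\qquad \rho_t+\bu\cdot\nabla\rho=0,\\
&\bu(0)=\Pi_n\bu_0,\qquad \rho(0)=\rho_0+1/n .
\end{aligned}
\right.
\end{equation}
By Proposition \ref{solve} below, it has a global solution $(\rho_n,\bu_n)$ with $\bu_n\in C^2([0,\infty);E_n)$, where $\rho_n-c_n$ is given by Lemma \ref{transport}.

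\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Fix $T>0$. The constants $C$ may depend on $T$ and on the data, but not on $n$. There are five steps. In the first three the index of $(\rho_n,\bu_n)$ is dropped, and
\[
\bG=\bu\cdot\nabla\bu,\qquad Z=\|\sqrt\rho\,\bu_t\|_2^2 .
\]
Since $\bu_0\in D(A)$ and $A\Pi_n\bu_0=\Pi_nA\bu_0$, it follows from \eqref{St} that $\|\bu(0)\|_{H^2}\le C$.

\medskip
\textit{Step 1. Bounds for the density and the energy.} The density is transported, so
\[
0<\rho\le\rho^*:=\|\rho_0\|_\infty+1,\qquad \|\rho-c_n\|_{3/2}=\|\rho_0-\bar\rho\|_{3/2}.
\]
Testing the first equation in \eqref{AP} with $\bu$ and using \eqref{rey} give
\begin{equation}\label{energy}
\|\sqrt\rho\,\bu(t)\|_2^2+2\int_0^t\|\nabla\bu\|_2^2\,ds=\|\sqrt\rho\,\bu(0)\|_2^2\le C .
\end{equation}
By \eqref{coer} and \eqref{energy}, there is a constant $K$ independent of $n$ such that
\begin{equation}\label{Y}
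Y:=K(1+\|\nabla\bu\|_2^2)\ge e+\|\bu\|_{H^1}^2,\qquad\text{and}\qquad \int_0^TY\,dt\le C .
\end{equation}

\medskip
\textit{Step 2. Estimate for $\|\bu\|_{L^\infty(0,T;H^1)}$.} This is the step in which Lemma \ref{key} is used.

\begin{pro}\label{H1}
On $[0,T]$ one has
\[
\|\bu\|_{H^1}\le C,\qquad \|\bu\|_{H^2}^2\le C(1+Z),\qquad \int_0^TZ\,dt\le C .
\]
\end{pro}

\begin{proof}
Since $\|A\bu\|_2\le\|\rho\bu_t+\rho\bG\|_2$, the estimate \eqref{St} gives
\begin{equation}\label{H2}
\|\bu\|_{H^2}^2\le C_1(Z+\|\bG\|_2^2+Y).
\end{equation}
Insert this in Lemma \ref{key} with $\varepsilon=1/(8C_1\rho^*)$. As $\rho^*\ge1$ and $Y\le Y^2\ln Y$, absorbing $\|\bG\|_2^2$ into the left side yields
\begin{equation}\label{G}
\rho^*\|\bG\|_2^2\le\tfrac14Z+CY^2\ln Y .
\end{equation}
On the other hand, testing \eqref{AP} with $\bu_t$ gives
\[
\frac12\frac{d}{dt}\|\nabla\bu\|_2^2+Z=-\int_\Omega\rho\bG\cdot\bu_t\,dx\le\tfrac14Z+\rho^*\|\bG\|_2^2 .
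\]
Consequently,
\begin{equation}\label{ode}
Y'+KZ\le CY^2\ln Y .
\end{equation}
Thus $(\ln\ln Y)'\le CY$, and \eqref{Y} shows that $Y\le C$. Integrating \eqref{ode} then bounds $\int_0^TZ\,dt$. The bound for $\|\bu\|_{H^2}$ follows from \eqref{H2} and \eqref{G}.
\end{proof}

\medskip
\textit{Step 3. Estimates for $\bu_t$ and $\|\bu\|_{L^\infty(0,T;H^2)}$.} From here on, the three-dimensional embeddings are sufficient.

\begin{pro}\label{high}
One has
\[
\sup_{0\le t\le T}\big(\|\bu\|_{H^2}^2+\|\sqrt\rho\,\bu_t\|_2^2\big)+\int_0^T\|\bu_t\|_{H^1}^2\,dt\le C .
\]
\end{pro}

\begin{proof}
Let $\bw=\bu_t$. The condition \eqref{comp} implies $A\bu(0)=\Pi_n(\sqrt{\rho_0}\,\bg)$. Test \eqref{AP} at $t=0$ with $\bw(0)$. Since $\rho_0\le\rho(0)$,
\[
Z(0)=-\int_\Omega\big(\rho(0)\bG(0)+\sqrt{\rho_0}\,\bg\big)\cdot\bw(0)\,dx\le\big(C\|\bu(0)\|_{H^2}^2+\|\bg\|_2\big)\sqrt{Z(0)} .
\]
Hence $Z(0)\le C$.

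Now differentiate the first equation in \eqref{AP} in time and test it with $\bw$. By \eqref{rey} and $\rho_t=-\Div(\rho\bu)$,
\begin{equation}\label{wt}
\frac12Z'+\|\nabla\bw\|_2^2=-\int_\Omega\rho\bu\cdot\nabla\big(|\bw|^2+\bG\cdot\bw\big)\,dx-\int_\Omega\rho(\bw\cdot\nabla\bu)\cdot\bw\,dx .
\end{equation}
Because $\|\bu\|_{H^1}\le C$, one has
\[
\|\bG\|_3+\|\nabla\bG\|_{3/2}\le C\big(\|\bu\|_6\|\nabla\bu\|_6+\|\nabla\bu\|_2\|\nabla\bu\|_6+\|\bu\|_6\|\nabla^2\bu\|_2\big)\le C\|\bu\|_{H^2}.
\]
By H\"older's inequality and Proposition \ref{H1}, the right side of \eqref{wt} is at most
\[
\begin{aligned}
&C\sqrt Z\,\big(\|\bu\|_\infty\|\nabla\bw\|_2+\|\nabla\bu\|_3\|\bw\|_6\big)+C\|\bu\|_6\big(\|\nabla\bG\|_{3/2}\|\bw\|_6+\|\bG\|_3\|\nabla\bw\|_2\big)\\
&\qquad\le C(1+\sqrt Z)\|\bu\|_{H^2}\|\nabla\bw\|_2\le C(1+Z)\|\nabla\bw\|_2 .
\end{aligned}
\]
Therefore $Z'+\|\nabla\bw\|_2^2\le C(1+Z)^2$. Since $\int_0^T(1+Z)\,dt\le C$, Gronwall's inequality bounds $\sup Z$ and $\int_0^T\|\nabla\bw\|_2^2\,dt$. Proposition \ref{H1} and \eqref{coer} give the remaining bounds.
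\end{proof}

\medskip
\textit{Step 4. Passage to the limit.} By Proposition \ref{high} and the Aubin-Lions lemma, along a subsequence,
\[
\bu_n\stackrel{*}{\rightharpoonup}\bu\ \text{ in }L^\infty(0,T;H^2),\qquad \bu_n\rightharpoonup\bu\ \text{ in }H^1(0,T;H^1_{0,\sigma}),
\]
and $\bu_n\to\bu$ uniformly on compact subsets of $\overline\Omega\times[0,T]$. The limit is axisymmetric, belongs to $C([0,T];H^1_{0,\sigma})$, and satisfies $\bu(0)=\bu_0$.

The fields $\dot\bu_n=\partial_t\bu_n+\bu_n\cdot\nabla\bu_n$ are bounded in $L^2(0,T;L^2\cap L^6)$ and converge weakly to $\dot\bu$. Since $0\le\rho_n\le\rho^*$, one may assume that $\rho_n\dot\bu_n$ has a weak limit $\bff$ in the same space. The strong convergence of $\Pi_n$ to $\PP$ then gives $A\bu=-\PP\bff$. Hence, by \eqref{St},
\[
\bu\in L^2(0,T;W^{2,6}).
\]

So $\bu$ has a flow $X$. Define $\rho(x,t)=\rho_0(X(0;t,x))$. This function is nonnegative and axisymmetric. By Lemma \ref{transport}, $\rho-\bar\rho\in C([0,T];L^{3/2}\cap H^2)$ and $\rho_t=-\bu\cdot\nabla\rho\in L^\infty(0,T;L^2)$. Let $X_n$ be the flow of $\bu_n$. Gronwall's inequality, in which only the Lipschitz bound of the limit $\bu$ is needed, gives
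\[
|X_n(0;t,x)-X(0;t,x)|\le\exp\Big(\int_0^T\|\nabla\bu\|_\infty\,ds\Big)\int_0^t|\bu_n-\bu|\big(X_n(s;t,x),s\big)\,ds .
\]
For fixed $x$ the trajectories stay in a bounded set, because the $\bu_n$ are uniformly bounded. Thus the right side tends to zero. Since $\rho_0$ is continuous, $\rho_n\to\rho$ pointwise and boundedly.

It follows that $\bff=\rho\dot\bu$, and that $\sqrt{\rho_n}\,\partial_t\bu_n\rightharpoonup\sqrt\rho\,\bu_t$ in $L^2(0,T;L^2)$. In particular $\sqrt\rho\,\bu_t\in L^\infty(0,T;L^2)$, by Proposition \ref{high}. Finally, $\PP(\rho\dot\bu-\Delta\bu)=0$ means that $\rho\dot\bu-\Delta\bu+\nabla P=0$ for some $P$. By the product rule, $(\rho,\bu)$ solves \eqref{NS}--\eqref{IBC}, and it lies in the class \eqref{class}.

\medskip
\textit{Step 5. Uniqueness.} Let $(\rho,\bu)$ and $(\tilde\rho,\tilde\bu)$ be two solutions in the class \eqref{class}, not necessarily axisymmetric. Sobolev's inequality for difference quotients in time shows that $\bu_t,\tilde\bu_t\in L^2(0,T;L^6)$. By \eqref{coer}, both belong to $L^2(0,T;H^1)$. In particular,
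\[
\mathbf h:=\tilde\bu_t+\tilde\bu\cdot\nabla\tilde\bu\in L^2(0,T;L^3).
\]
The differences $\bw=\bu-\tilde\bu$ and $\sigma=\rho-\tilde\rho$ satisfy
\[
\rho(\bw_t+\bu\cdot\nabla\bw)-\Delta\bw+\nabla(P-\tilde P)=-\rho\bw\cdot\nabla\tilde\bu-\sigma\mathbf h .
\]
The pressure gradient lies in $L^2$ by the equation, so it is orthogonal to $\bw$. Test with $\bw$, use \eqref{rey}, and add \eqref{diff}. For $\mathcal E=\|\sqrt\rho\,\bw\|_2^2+\|\sigma\|_2^2$ this yields
\[
\mathcal E'+2\|\nabla\bw\|_2^2\le C\big(\|\nabla\tilde\bu\|_3+\|\mathbf h\|_3+\|\nabla\tilde\rho\|_3\big)\sqrt{\mathcal E}\,\|\nabla\bw\|_2\le\|\nabla\bw\|_2^2+C(1+\|\mathbf h\|_3^2)\,\mathcal E .
\]
By \eqref{IBC}, $\mathcal E(0)=0$. Gronwall's inequality gives $\sigma=0$ and $\nabla\bw=0$, hence $\bw=0$. Theorem \ref{main} is proved. \qed

\section{Global solvability of the truncated problem}\label{approx}

In this section $n$ is fixed and the constants may depend on it. For $\bv\in C([0,\tau];E_n)$, let $\rho[\bv]$ be the density obtained by transporting $\rho_0+1/n$ along $\bv$. By \eqref{bern}, Lemma \ref{transport} applies to $\rho[\bv]-c_n$. This density is axisymmetric and takes values in $[1/n,\rho^*]$.

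\begin{pro}\label{solve}
There exists $\bu\in C^2([0,\infty);E_n)$ such that $(\rho[\bu],\bu)$ solves \eqref{AP}.
\end{pro}

\begin{proof}
For an axisymmetric density $\rho$ with values in $[1/n,\rho^*]$, define $M(\rho)\bw=\Pi_n(\rho\bw)$ on $E_n$. This operator is symmetric and bounded below by $1/n$, so $\|M(\rho)^{-1}\|\le n$. By \eqref{bern}, $\|M(\rho)-M(\tilde\rho)\|\le C\|\rho-\tilde\rho\|_2$. The first equation in \eqref{AP} reads
\[
\bu_t=F(\rho,\bu):=-M(\rho)^{-1}\big(A\bu+\Pi_n(\rho\bu\cdot\nabla\bu)\big).
\]
Again by \eqref{bern}, when $\bv$ and $\tilde\bv$ range over a ball of $E_n$, the map $F$ is bounded and
\[
\|F(\rho,\bv)-F(\tilde\rho,\tilde\bv)\|_2\le C\big(\|\rho-\tilde\rho\|_2+\|\bv-\tilde\bv\|_2\big).
\]
Let $\tau\le1$, and let $B$ be the closed unit ball of $C([0,\tau];E_n)$ centered at the constant function $\bu(0)$. For $\bv,\tilde\bv\in B$, Lemma \ref{transport}, \eqref{diff} and \eqref{bern} give
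\[
\sup_{[0,\tau]}\|\rho[\bv]-\rho[\tilde\bv]\|_2\le C\sup_{[0,\tau]}\|\bv-\tilde\bv\|_2 .
\]
Therefore the map $\bv\mapsto\bu(0)+\int_0^tF(\rho[\bv],\bv)\,ds$ is a contraction of $B$ once $\tau$ is small in terms of $n$, $\rho^*$, $\|\bu(0)\|_2$ and $\|\rho(0)-c_n\|_{H^2}$. Its fixed point $\bu$ is of class $C^1$ and solves \eqref{AP} with $\rho=\rho[\bu]$. Since $\rho_t=-\bu\cdot\nabla\rho\in C([0,\tau];L^2)$, the function $F(\rho,\bu)$ is of class $C^1$, and $\bu$ is of class $C^2$.

The identity \eqref{energy} holds as long as the solution exists. As $\rho\ge1/n$, it bounds $\|\bu\|_2$. Then \eqref{bern} and Lemma \ref{transport} bound $\|\rho-c_n\|_{H^2}$ on every bounded time interval. On such an interval the construction can thus be repeated with a fixed step $\tau$, and the solution is global.
\end{proof}

\end{document}
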